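\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{hipo}[teor]{Hypothesis}
\newtheorem{nota}[teor]{Remark}
\newtheorem{notas}[teor]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\hw}{\hat\omega}
\newcommand{\hm}{\hat\mu}
\newcommand{\hW}{\hat W}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\by}{\mathbf y}
\newcommand{\bn}{\boldsymbol\nu}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mb}{\mathfrak b}
\newcommand{\mr}{\mathfrak r}
\newcommand{\mG}{\mathcal G}
\DeclareMathOperator{\inte}{int}

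\begin{document}
\title[Absence of critical slowing down]{Critical transitions for monotone systems with chaotic forcing: absence of critical slowing down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recovery rate of an autonomous system vanishes at a fold, and the classical early-warning signals for tipping rest on this fact. We prove that it is generically false under chaotic forcing. The forcing may come from any smooth flow with an ergodic hyperbolic SRB measure of positive entropy, such as that of the Lorenz attractor. The driven system may be any finite-parameter family of strongly monotone differential equations, a class which contains all scalar equations, irreducible cooperative networks, and arbitrary systems near a fold of stable equilibria. For a residual and prevalent set of additive $C^r$ forcings, $2\le r\le\infty$, no ergodic measure over the SRB measure has zero principal Lyapunov exponent, at any value of the parameters. No separation of time scales is assumed. It follows that the recovery rate stays bounded away from zero up to and including the tipping point, that almost every initial state of a trapping region belongs to one of finitely many exponentially stable regimes, and that the saddle-node bifurcation of a concave scalar equation is nonsmooth.
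\end{abstract}
\maketitle

\section{Introduction}
A system tips when a slight change of its environment makes it abandon a stable regime for a distant one. Climate and ecology supply many candidates for this behavior \cite{awvc,lenton}, and a central question about them is whether the transition can be seen coming. The standard answer is \emph{critical slowing down} \cite{scheffer}. As an equilibrium approaches a fold, its leading eigenvalue tends to zero. Perturbations then decay more and more slowly, and the variance of the response to weak noise grows without bound.

This argument concerns autonomous equations, whereas the systems of interest are driven by weather, ocean currents or other chaotic dynamics. Their stable regime is a time-dependent solution, and its recovery rate is minus its principal Lyapunov exponent. The question becomes whether this exponent vanishes at the tipping point.

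Nonautonomous bifurcation theory gives the question a precise form. For concave scalar equations $x'=f(t,x)+\lb$, Longo, N\'u\~nez and Obaya \cite{lno}, extending \cite{lnor}, prove that there is one critical value $\lb^*$, at which an attractor and a repeller lose their uniform separation. They show that this collision also accounts for rate-, size- and phase-induced tipping. Under ergodic forcing the collision is of one of two types \cite{nuob,anja}. In the \emph{smooth} type the two solutions coincide almost surely and the exponent vanishes. In the \emph{nonsmooth} type they remain distinct and the exponent stays negative. The second type has been established for certain classes of quasiperiodic equations \cite{fuhr}. Remo, Fuhrmann and J\"ager \cite{rfj} study it in a forced population model and explain how it affects early warnings. Ashwin, Newman and R\"omer \cite{anr} find a negative exponent at the threshold of an explicit chaotically driven map. These results concern particular models or classes of forcing terms.

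We answer the question for chaotic forcing without assuming that the equation is concave or scalar. Consider
\[
 x'=f(\w{\cdot}t,x,\lb)+p(\w{\cdot}t)\,\be,\qquad x\in\R^n,\quad \lb\in\R^k,
\]
where $\w{\cdot}t$ is a smooth flow, $\be$ is a fixed positive vector and the equation is strongly monotone. Let $\mu$ be an ergodic hyperbolic SRB measure of the flow with positive entropy. Our main result, Theorem~\ref{5.main}, states that, for a residual and prevalent set of functions $p$, \emph{there is no value of $\lb$ at which an ergodic measure projecting onto $\mu$ has zero principal exponent}. The statement has to cover every $\lb$, because the tipping point is an exceptional parameter which moves with $p$. The forcing may be weak or strong, fast or slow.

The closest earlier work belongs to smooth ergodic theory. Viana \cite{viana} proved that, over hyperbolic measures with local product structure, the linear cocycles all of whose exponents vanish have infinite codimension. For nonlinear fibres of dimension one, generic hyperbolicity and finiteness of physical measures were obtained by Viana and Yang \cite{viya} under partial hyperbolicity, and by Kleptsyn and Volk \cite{klvo} for step skewproducts. We take from this literature the general scheme, which goes back to Furstenberg and Ledrappier \cite{ledr} and is known as the invariance principle \cite{avvi}: a zero exponent forces an invariance that a perturbation can destroy. Our equations need not be partially hyperbolic and may have no holonomies, and their linearization is taken along an unknown solution. Two steps deal with this. The order replaces the stable holonomy, and a counting argument replaces the usual perturbation along homoclinic orbits.

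The paper is arranged as follows. Section~\ref{2.sec} lists three classes of models to which the results apply. Section~\ref{3.sec} collects the basic properties of strongly monotone equations and of their principal exponent.

Section~\ref{4.sec} describes an ergodic measure with zero principal exponent. By Theorem~\ref{4.rigid}, it consists of finitely many solutions over almost every forcing history, and these solutions are exponentially asymptotic, forward or backward in time, whenever the histories are.

Section~\ref{5.sec} shows that this situation is overdetermined. We combine $m$ pasts with $m$ futures to obtain $m^2$ histories. The solutions over them must meet $m^2$ conditions, which can be perturbed independently, with only $O(m)$ free data. This proves the main theorem.

Section~\ref{6.sec} returns to tipping. Theorem~\ref{6.gap} shows that the recovery rate is bounded away from zero along the whole stable branch, including its endpoint, and that the linearized variance is bounded in probability. Theorem~\ref{6.finite} gives, for every parameter, finitely many stable regimes which attract almost every initial state. Theorem~\ref{6.diagram} describes the bifurcation diagrams of scalar equations, and Corollary~\ref{6.concave} shows that the collision of \cite{lno} is nonsmooth. An appendix contains the entropy argument used in Section~\ref{4.sec}.

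\section{Examples of tipping in forced monotone models}\label{2.sec}
The structural assumption of this paper, condition {\bf f2} of Section~\ref{3.sec}, says that the linearized equations map a cone $K$ into its interior. The first two examples below are versions of the models of \cite[Section 2]{lno}.

\subsection{Energy balance models}
The mean temperature $x>0$ of a planet can be modelled by
\[
 x'=-c\,x^4+I(\w{\cdot}t)\,(1-\alpha(x))+\lb+p(\w{\cdot}t),
\]
where $\alpha$ is the albedo, $\lb$ is a radiative forcing and $p$ represents internal variability. Like every scalar equation, this one satisfies {\bf f2} with $K=[0,\infty)$. There is no need to restrict it to a region of concavity.

\subsection{Hopfield networks}
Consider
\[
 x_i'=-(a_i(\w{\cdot}t)-\lb)\,x_i+\sum_{l\ne i}z_{il}(\w{\cdot}t)\,\varsigma(x_l)+I_i(\w{\cdot}t)+p(\w{\cdot}t)\,\be_i,
 \qquad 1\le i\le n,
\]
with $z_{il}>0$ and a sigmoid $\varsigma$ with $\varsigma'>0$. The off-diagonal entries of the Jacobian are positive, so {\bf f2} holds with $K=[0,\infty)^n$. The same is true of any cooperative system with irreducible Jacobians. The neurons need not be synchronized, and $p$ may act on just one of them. In the active region $(0,\infty)^n$ the vector field increases with $\lb$, and the active regime can collapse as $\lb$ decreases.

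\subsection{Folds in any dimension}\label{2.fold}
Let $x'=f(x,\lb)$ be an arbitrary smooth family with a nondegenerate fold of stable equilibria at the origin. In suitable coordinates $x=(x_1,y)$ we have $f_x(0,0)=\operatorname{diag}(0,B)$ with $B$ stable, $\partial_\lb f_1(0,0)>0$ and $\partial_{x_1}^2f_1(0,0)<0$. Let $\be$ have positive first component. Choose a Euclidean norm for which $\langle By,y\rangle<0$ if $y\ne0$, and scale it so that $\be$ and $f_\lb(0,0)$ are interior to $K=\{x_1\ge|y|\}$. Every matrix close to $f_x(0,0)$ points strictly into $K$ along $\partial K\setminus\{0\}$. Hence {\bf f2} holds near the origin, and the results apply to the fold under weak forcing.

\section{General results for strongly monotone equations}\label{3.sec}
Let $M$ be a closed Riemannian manifold with a $C^\infty$ flow $(t,\w)\mapsto\w{\cdot}t$. We fix an ergodic invariant probability $\mu$ of positive entropy, with support $\W$. Let $K\subset\R^n$ be a closed convex cone which has interior points and contains no line, and write $x\le y$ if $y-x\in K$. We also fix $\be\in K\setminus\{0\}$, $\one\in\inte K$, and a linear form $\varkappa$ with $\varkappa(y)\ge|y|$ on $K$. For $p\in C^2(M)$ we study
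\begin{equation}\label{3.eq}
 x'=f(\w{\cdot}t,x,\lb)+p(\w{\cdot}t)\,\be
\end{equation}
under two standing conditions:
\begin{itemize}
\item[{\bf f1}] $f\colon M\times U\times\Lambda\to\R^n$ is $C^2$, where $U\subseteq\R^n$ and $\Lambda\subseteq\R^k$ are open and convex;
\item[{\bf f2}] (strong monotonicity) if $Q\subset U$ and $\Lambda_0\subset\Lambda$ are compact, and $A$ is a measurable map from $\R$ to the convex hull of $f_x(M\times Q\times\Lambda_0)$, then the propagator $\Phi(t,s)$ of $y'=A(t)\,y$ maps $K\setminus\{0\}$ into $\inte K$ for all $t>s$.
\end{itemize}
From now on, $Q\subset U$ and $\Lambda_0\subset\Lambda$ are compact and convex. The letters $C$ and $c$ denote positive constants which may change from line to line.

Let $x(t,\w,x_0)$ be the solution of \eqref{3.eq} with value $x_0$ at $t=0$, and let $\Pi_t(\w,x_0):=(\w{\cdot}t,x(t,\w,x_0))$. By the mean value formula, the difference between an upper and a lower solution solves a linear equation as in {\bf f2} with a source term in $K$. So the usual comparison principle holds.

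The matrices $\Phi(s+1,s)$ which arise in {\bf f2} form a compact set, since they depend continuously on $A$ in the weak$^*$ topology. The theorem of exponential separation \cite{ruelle,pote} therefore gives the following.

\begin{lema}\label{3.sep}
There are $C,\gamma>0$, depending only on $Q$ and $\Lambda_0$, such that for every $A$ as in {\bf f2} the equations $v'=Av$ and $w'=-A^{\top}w$ have solutions with $\langle w,v\rangle\equiv1$ and
\begin{gather}
 C\,v(t)\ge|v(t)|\,\one,\qquad C\,\langle w(t),y\rangle\ge|w(t)|\,|y|\quad\text{for $y\in K$},\label{3.pos}\\
 \|\Phi(t,s)-v(t)\,w(s)^{\top}\|\le C\,e^{-\gamma(t-s)}\,|v(t)|/|v(s)|\quad\text{for $t\ge s$}.\label{3.exp}
\end{gather}
\end{lema}

In particular $1\le|v|\,|w|\le C$. Since $\langle w(t),\Phi(t,s)y\rangle=\langle w(s),y\rangle$, we obtain, for $t\ge s$ and $y\in K$,
\begin{equation}\label{3.norm}
 \frac{|v(t)|}{|v(s)|}\le\|\Phi(t,s)\|\le C\,\frac{|v(t)|}{|v(s)|},
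 \qquad \|\Phi(t,s)\|\,|y|\le C\,|\Phi(t,s)\,y|.
\end{equation}
Given a solution of \eqref{3.eq} with values in $Q$, the symbols $\Phi$, $v$ and $w$ refer to its variational equation, extended by constant matrices if the solution is not defined on all of $\R$.

Let $\mathcal K$ be the compact set of points $(\w,x_0,\lb)\in M\times Q\times\Lambda_0$ whose solution stays in $Q$ for $t\ge0$. The functions $\ell_t:=\log\|\Phi(t,0)\|$ are continuous on $\mathcal K$. The \emph{principal exponent} of a $\Pi$-invariant probability $\vartheta$ on $M\times Q$ is
\[
 L(\vartheta):=\lim_{t\to\infty}\frac1t\int\ell_t\,d\vartheta .
\]
It is the average of the principal exponents of the ergodic components of $\vartheta$. If $\vartheta$ is ergodic, then $t^{-1}\log|v(t)|\to L(\vartheta)$ almost everywhere as $t\to\pm\infty$, by Kingman's theorem and \eqref{3.norm}.

A \emph{lift} is a $\Pi$-invariant probability with compact support in $M\times U$ which projects onto $\mu$. A \emph{random equilibrium} is a Borel map $\mb$ from $\W$ to a compact subset of $U$ such that $t\mapsto\mb(\w{\cdot}t)$ solves \eqref{3.eq} for all $\w$ in an invariant set of full measure. Its graph carries an ergodic lift, whose exponent is written $L(\mb)$.

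\begin{lema}\label{3.cont}
\begin{itemize}
\item[\rm(i)] If $\lb_i\to\lb$ and the probabilities $\vartheta_i$ on $M\times Q$, invariant for the parameters $\lb_i$, converge weakly to $\vartheta$, then $L(\vartheta_i)\to L(\vartheta)$.
\item[\rm(ii)] Fix $\lb$, and let $\vartheta_0$ be a probability carried by points whose solutions stay in $Q$ for $t\ge0$. If $t_i\to\infty$ and $t_i^{-1}\int_0^{t_i}(\Pi_u)_*\vartheta_0\,du\to\vartheta$ weakly, then $t_i^{-1}\int\ell_{t_i}\,d\vartheta_0\to L(\vartheta)$.
\end{itemize}
\end{lema}
\begin{proof}
By \eqref{3.norm}, $|\ell_s\circ\Pi_u-(\ell_{u+s}-\ell_u)|\le C$. Moreover, $u\mapsto\ell_u$ is uniformly Lipschitz. Integration over $u\in[0,t]$ gives
\[
 \Big|\frac{\ell_t}{t}-\frac1t\int_0^t\frac{\ell_s\circ\Pi_u}{s}\,du\Big|\le C\Big(\frac1s+\frac st\Big)\quad\text{on $\mathcal K$}.
\]
Hence $|L(\vartheta)-s^{-1}\int\ell_s\,d\vartheta|\le C/s$ for every invariant $\vartheta$. Both assertions follow by letting first $i$ and then $s$ tend to infinity.
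\end{proof}

\begin{lema}\label{3.lower}
There is $C_0=C_0(Q,\Lambda_0)$ with the following property. Let $x,y\colon[t_0,t_1]\to Q$ solve the same equation \eqref{3.eq}, let $v$ correspond to $y$, and let $\varphi>0$ be a $C^1$ function with $C_0\,\varphi\,|v|\le1$ and $\varphi'\le-C_0\,\varphi^2|v|$. If one of the two inequalities $\pm(x-y)\ge\varphi\,v$ holds at $t_0$, then it holds on $[t_0,t_1]$.
\end{lema}
\begin{proof}
Let $F(t,x)$ be the right-hand side of the equation and put $z:=y\pm\varphi v$. If $C_0$ is large, $z$ stays in a fixed compact convex neighborhood of $Q$ in $U$, and
\[
 \pm(F(t,z)-z')=-\varphi'v+O(\varphi^2|v|^2).
\]
By \eqref{3.pos}, this vector belongs to $K$ if $C_0$ is large. The comparison principle completes the proof.
\end{proof}

\section{Rigidity of the lifts with zero principal exponent}\label{4.sec}
In this section $p$ and $\lb$ are fixed, and $\hm$ is an ergodic lift with support $X\subseteq M\times Q$. We cut off the right-hand side of \eqref{3.eq} outside a compact convex neighborhood $Q'\subset U$ of $Q$. This lets us regard $\Pi$ as a $C^2$ flow on $\hat M:=M\times\mathbb T^n$, where $\mathbb T^n$ is a large torus. The projection onto $M$ is $\pi$, we write $\w=\pi(\hw)$, and $\hm_\w$ is the conditional measure of $\hm$ on $\pi^{-1}(\w)$.

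The \emph{stable leaf} $W^s(\w)$ consists of the points $\w'$ for which $d(\w{\cdot}t,\w'{\cdot}t)\to0$ exponentially as $t\to\infty$. The \emph{unstable leaf} $W^u(\w)$ is defined with $t\to-\infty$, and $\hW^s$ and $\hW^u$ are the leaves of $\Pi$. At almost every point these are immersed manifolds, tangent to the sums $E^s$, $E^u$, $\hat E^s$, $\hat E^u$ of the Oseledets spaces with negative or positive exponents \cite{bape}.

Choose $\tau>0$ such that $\Pi_\tau$ is ergodic for $\hm$; all but countably many values will do. Fix $*\in\{s,u\}$. Let $T$ be the time-$\tau$ map if $*=u$ and its inverse if $*=s$, both on $M$ and on $\hat M$. By Ledrappier and Young \cite[Lemma 3.1.1 and Corollary 5.3]{ly1}, there is a measurable partition $\xi$ of $M$ such that the partitions $\xi_j:=T^{-j}\xi$, $j\in\Z$, satisfy
\begin{equation}\label{4.LY}
\begin{gathered}
 \xi_{j+1}\text{ refines }\xi_j,\qquad \textstyle\bigvee_j\xi_j\text{ is the partition into points},\\
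 \textstyle\bigcup_j\xi_j(\w)=W^*(\w)\ \text{ a.e.},\qquad H_\mu(\xi_1\mid\xi)=h_\mu(T)<\infty .
\end{gathered}
\end{equation}
Let $\mu^j_\w$ be the conditional measure of $\mu$ on $\xi_j(\w)$, and put $\hm^0_\w:=\int\hm_{\w'}\,d\mu^0_\w(\w')$.

The following form of the invariance principle needs no holonomies and no assumption on the exponents. It is proved in Appendix~\ref{appendix}.

\begin{teor}\label{4.inv}
Let $g$ be a $\hm$-measurable map from $X$ to a standard Borel space which is constant on each set $X\cap\hW^*(\hw)\cap\pi^{-1}\xi(\w)$. Then $g_*\hm_\w=g_*\hm^0_\w$ for $\mu$-a.e.~$\w$.
\end{teor}

\begin{coro}\label{4.rel}
Let $R$ be a $T$-invariant Borel relation on $X$ such that each set $R[\hw]:=\{\hw'\mid\hw'R\,\hw\}$ is the intersection of $X$ with a union of leaves $\hW^*$. Then there is a constant $q$ such that, for $\hm$-a.e.~$\hw$ and all $j\in\Z$,
\[
 \hm_{\w'}(R[\hw])=q\quad\text{for $\mu^j_\w$-a.e.~$\w'$}.
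\]
\end{coro}
\begin{proof}
Put $q(\hw):=\hm^0_\w(R[\hw])$. For a Borel set $E$, apply Theorem~\ref{4.inv} to $g(\hw'):=\hm^0_{\w'}\{\hw\in E\mid\hw'R\,\hw\}$. By Fubini's theorem,
\[
 \int_E\hm_{\w'}(R[\hw])\,d\hm^0_{\w'}(\hw)=\int_Eq(\hw)\,d\hm^0_{\w'}(\hw)\quad\text{for a.e.~$\w'$}.
\]
Let $E$ run over a countable generating algebra. We obtain $\hm_{\w'}(R[\hw])=q(\hw)$ for a.e.~$\hw$ and $\mu^0_\w$-a.e.~$\w'$. The set $\xi_1(\w)$ has positive $\mu^0_\w$-measure, since $H_\mu(\xi_1\mid\xi)<\infty$, and averaging over it gives $q(T\hw)=q(\hw)$. So $q$ is constant almost everywhere. This is the assertion for $j=0$, and the other cases follow by applying $T^j$.
\end{proof}

\begin{teor}\label{4.rigid}
Assume that $L(\hm)=0$. Then there are $N\in\N$, an invariant set $G\subseteq M$ with $\mu(G)=1$ and, for each $\w\in G$, a set $\mathcal S(\w)$ of $N$ solutions $\R\to Q$ of \eqref{3.eq}, such that:
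\begin{itemize}
\item[\rm(i)] $\mathcal S(\w{\cdot}s)=\{x(s+\cdot)\mid x\in\mathcal S(\w)\}$ for all $s\in\R$.
\item[\rm(ii)] Along each $x\in\mathcal S(\w)$, $\log|v(t)|=o(|t|)$ as $t\to\pm\infty$.
\item[\rm(iii)] If $\w,\w'\in G$ and $\w'\in W^s(\w)$ (resp.~$\w'\in W^u(\w)$), then each element of $\mathcal S(\w')$ approaches an element of $\mathcal S(\w)$ exponentially as $t\to\infty$ (resp.~$t\to-\infty$).
\end{itemize}
\end{teor}
\begin{proof}
\emph{Step 1: typical solutions over a stable leaf do not become ordered.} Take $*=s$. Let $\hw,\hw'\in X$, with solutions $x(t)$ and $\tilde x(t)$. We write $\hw'\prec\hw$ if $\w'\in W^s(\w)$ and, for each $\ep>0$,
\[
 x(t)-\tilde x(t)\ge e^{-\ep t}\,\one\quad\text{for all large $t$}.
\]
This relation is Borel, invariant, transitive and asymmetric. It is not affected by exponentially small changes of the solutions, so Corollary~\ref{4.rel} applies to it.

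Suppose that its constant $q$ is positive. For a typical $\hw$, the set $D:=\{\hw'\prec\hw\}$ has $\hm^0_\w$-measure $q$. For almost every $\hw'\in D$, the subset $\{\hw''\prec\hw'\}$ of $D$ has measure $q$ as well. Thus almost every pair in $D\times D$ is related in both orders, which is impossible. Hence $q=0$. By Fubini's theorem,
\begin{equation}\label{4.null}
 \hm^0_\w\{\hw'\mid\hw'\prec\hw\ \text{ or }\ \hw\prec\hw'\}=0\quad\text{for a.e.~$\hw$}.
\end{equation}

\emph{Step 2: the stable leaves.} The derivative of $\Pi_t$ is block triangular, so its exponents are those of the base together with those of $\Phi$. By \eqref{3.exp}, $\Phi$ has a simple zero exponent and contracts $w(0)^\perp$ exponentially. Therefore, at a typical point $\hw$, the space $\hat E^s$ projects onto $E^s$ with kernel $w(0)^\perp$. The local stable manifold of $\hw$ is then a hypersurface of $W^s(\w)\times\mathbb T^n$ which is transverse to $(0,\one)$. So $\hw$ has a neighborhood $V$ in $W^s(\w)\times\mathbb T^n$ whose points have the form $\hw'=(\w',y_0+\theta\one)$, where $(\w',y_0)\in\hW^s(\hw)$ and the solution $y(t)$ of $(\w',y_0)$ stays in $Q'$ for $t\ge0$.

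Suppose that such a point $\hw'$ belongs to $X$ and that $\theta\ne0$. The time averages along the orbit of $(\w',y_0)$ converge to $\hm$, as do those of $\hw$. By Lemma~\ref{3.cont}(ii), $\log|v(t)|=o(t)$ along $y$. Given $\ep>0$, Lemma~\ref{3.lower} thus applies on $[0,\infty)$ with $\varphi(t)=\varphi_0\,e^{-\ep t/2}$, provided that $\varphi_0$ is small. Together with \eqref{3.pos}, it shows that $\hw\prec\hw'$ if $\theta>0$ and that $\hw'\prec\hw$ if $\theta<0$.

Almost every $\hw$ lies in the support of $\hm^0_\w$ for the topology of $W^s(\w)\times\mathbb T^n$, so that $\hm^0_\w(V)>0$. By \eqref{4.null}, $\hm^0_\w(\hW^s(\hw))>0$. We apply Corollary~\ref{4.rel} to the relation of belonging to the same stable leaf. Its constant $q$ is positive, and hence almost every $\hm_\w$ is carried by $N:=1/q$ stable leaves of equal mass.

By Poincar\'e recurrence for the invariant measure $\int\hm_\w\times\hm_\w\,d\mu$, almost every pair of points in the same fibre and the same stable leaf lies on the diagonal. So $\hm_\w$ is uniformly distributed on a set $B(\w)$ of $N$ points. Corollary~\ref{4.rel} now gives the following property for $*=s$:
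\begin{equation}\label{4.same}
\begin{gathered}
 \text{for a.e.~$\w$, all $j\in\Z$ and $\mu^j_\w$-a.e.~$\w'$,}\\
 \text{the sets $B(\w)$ and $B(\w')$ meet the same leaves $\hW^*$.}
\end{gathered}
\end{equation}

\emph{Step 3: the unstable leaves.} Take $*=u$. Since $\Phi$ has no positive exponent, $\hat E^u$ projects isomorphically onto $E^u$. So, for a.e.~$\hw$, $\pi$ maps a neighborhood of $\hw$ in $\hW^u(\hw)$ diffeomorphically onto a neighborhood of $\w$ in $W^u(\w)$. Along the backward orbit, the sizes of these neighborhoods exceed a positive constant infinitely often, while distances within the leaves tend to zero. It follows that $\pi\colon\hW^u(\hw)\to W^u(\w)$ is a bijection.

Let $g(\hw)$ be the probability on $\hW^u(\hw)$ which projects onto $\mu^0_\w$, and give $g$ a fixed value where this is not defined. The map $g$ is measurable because the relation $\hw'\in\hW^u(\hw)$ is Borel, and it satisfies the assumption of Theorem~\ref{4.inv}. Hence $g(B(\w))=g(B(\w'))$ for a.e.~$\w$ and $\mu^0_\w$-a.e.~$\w'$. Since $g(\hw)$ determines $\hW^u(\hw)$, this proves \eqref{4.same} for $*=u$ and $j=0$. Invariance gives it for all $j$.

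\emph{Step 4: the invariant set.} Let $G_0$ be the set of full measure on which \eqref{4.same} and the equality $\bigcup_j\xi_j(\w)=W^*(\w)$ hold for both values of $*$. Two points of $G_0$ on the same leaf $W^*$ belong to a common atom of some $\xi_j$. By comparing both with a typical point of that atom, we see that their sets $B$ meet the same leaves $\hW^*$.

Let $G$ be the set of points $\w$ for which there are $N$ solutions $x_l\colon\R\to Q$ which satisfy (ii) and such that, for Lebesgue almost every $t$, the point $\w{\cdot}t$ lies in $G_0$ and $B(\w{\cdot}t)=\{(\w{\cdot}t,x_l(t))\mid 1\le l\le N\}$. This set is invariant, and it has full measure by Fubini's theorem. The sets $\mathcal S(\w):=\{x_1,\dots,x_N\}$ satisfy (i), (ii) and (iii).
\end{proof}

\section{Nonzero exponents under an additional hypothesis on the forcing}\label{5.sec}
We now assume that the past and the future of the forcing can be chosen independently, in the following sense.

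\begin{hipo}\label{5.hipo}
There are standard probability spaces $(Y^\pm,\nu^\pm)$, a compact disc $\Sigma\subset M$ of codimension one transverse to the flow, and Borel maps $z\colon Y^-\times Y^+\to\Sigma$ and $\tau^\pm\colon Y^-\times Y^+\to[-1,1]$, such that:
\begin{itemize}
\item[{\bf h1}] the leaf $W^u(z{\cdot}\tau^-)$ depends only on $y^-$, and the leaf $W^s(z{\cdot}\tau^+)$ depends only on $y^+$;
\item[{\bf h2}] the preimage by $z$ of every invariant $\mu$-null set is $\nu^-\times\nu^+$-null;
\item[{\bf h3}] there is $\alpha>0$ such that, for a.e.~$(y^-,y^+)$ and all sufficiently small $\varrho$, the ball $\mathcal B$ of center $z(y^-,y^+)$ and radius $\varrho$ satisfies
\[
 \nu^-\{y\mid z(y,y^+)\in\mathcal B\}\le\varrho^\alpha,\qquad
 \nu^+\{y\mid z(y^-,y)\in\mathcal B\}\le\varrho^\alpha .
\]
\end{itemize}
\end{hipo}

\begin{nota}
The hypothesis holds when $\mu$ is hyperbolic (zero is a simple exponent) and has local product structure, which is the setting of \cite{viana}. To see this, take a small piece of a Pesin block of positive measure, and let $Y^-$ and $Y^+$ be its families of local weak unstable and weak stable manifolds. A member of $Y^-$ and a member of $Y^+$ have exactly one common point $z$ on a transversal $\Sigma$, which gives {\bf h1}. Local product structure means that the measure induced by $\mu$ on the set of these points is equivalent to a product $\nu^-\times\nu^+$, which gives {\bf h2}. Up to sliding along the flow, $\nu^-$ and $\nu^+$ are then absolutely continuous with respect to the stable and unstable conditional measures of $\mu$. These have positive pointwise dimension because the entropy is positive \cite{ly2}, which gives {\bf h3}.

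Every ergodic hyperbolic SRB measure has local product structure, by the absolute continuity of the stable lamination \cite{push,bape}. This covers Axiom A attractors, the Lorenz attractor \cite{tucker,appv}, and the hyperbolic ergodic components of volume-preserving flows. Equilibrium states of H\"older potentials on nontrivial basic sets also have it, by the Gibbs property \cite{boru}.
\end{nota}

A Borel subset of $C^r(M)$ is \emph{prevalent} if some compactly supported probability gives full measure to all its translates \cite{hsy}.

\begin{teor}\label{5.main}
Assume Hypothesis~{\rm\ref{5.hipo}}, and let $2\le r\le\infty$. There is a residual and prevalent set $\mG\subset C^r(M)$ such that, for every $p\in\mG$ and every $\lb\in\Lambda$, every ergodic lift $\hm$ for \eqref{3.eq} satisfies $L(\hm)\ne0$.
\end{teor}

The proof requires some notation and two lemmas. Let $Q_j\subset U$ and $\Lambda_j\subset\Lambda$ be increasing sequences of compact convex sets which eventually contain any given compact subset. For $N\in\N$, fix $m=m(N)$ with
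\begin{equation}\label{5.m}
 m^2>4\,(k+2mnN).
\end{equation}
Let $\bn$ be the product measure on $(Y^-)^m\times(Y^+)^m$. A point $\by$ of this space determines $\w_{ab}:=z(y_a^-,y_b^+)$ and $\tau_{ab}^\pm:=\tau^\pm(y_a^-,y_b^+)$ for $1\le a,b\le m$. For integers $j\ge1$ and $S\ge2$, we set
\[
 I_{ab}:=[\tau^-_{ab}-S,\,\tau^+_{ab}+S],\quad
 \delta:=e^{-S/j},\quad \varrho_S:=e^{-S^{1/3}},\quad \kappa_S:=e^{-S^{1/2}}.
\]
For fixed $j$, the quantities $S$, $\varrho_S$ and $\kappa_S$ are all $\delta^{o(1)}$ as $S\to\infty$. We call a solution $I_{ab}\to Q_j$ \emph{neutral} if
\begin{equation}\label{5.neutral}
 \delta^{1/20}\le\|\Phi(t,s)\|\le\delta^{-1/20}\quad\text{for all $s\le t$ in $I_{ab}$}.
\end{equation}
We call $\by$ \emph{$S$-separated} if $d(\w_{ab},\w_{a'b'}{\cdot}t)>4\varrho_S$ whenever $(a,b)\ne(a',b')$ and $|t|\le S+1$.

\begin{lema}\label{5.separ}
The $\bn$-measure of the set of $S$-separated points tends to $1$ as $S\to\infty$.
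\end{lema}
\begin{proof}
Extend $\Sigma$ to a slightly larger transversal. The orbit segment $\w_{a'b'}{\cdot}[-S-2,S+2]$ meets it in at most $CS$ points. If separation fails for the pairs $(a,b)$ and $(a',b')$, then $\w_{ab}$ is within $C\varrho_S$ of one of these points.

Suppose that $a\ne a'$, and fix all the coordinates of $\by$ except $y_a^-$. This fixes those points. We may assume that the inequalities of {\bf h3} hold at $(y_a^-,y_b^+)$ for the radius $2C\varrho_S$, since the probability of this event tends to $1$. Under this restriction, the values of $y_a^-$ for which $\w_{ab}$ lies in a given ball of radius $C\varrho_S$ have measure at most $(2C\varrho_S)^\alpha$. It remains to note that $S\varrho_S^\alpha\to0$. If $a=a'$, then $b\ne b'$, and we argue with $y_b^+$.
\end{proof}

\begin{lema}\label{5.one}
Fix $j$, and let $S$ be large enough in terms of $j$. Take any $p$, $\by$ and $(a,b)$, points $\bar\lb\in\R^k$ and $u^\pm\in\R^n$, and a smooth function $\psi\colon M\to[0,1]$ equal to $1$ on the ball of radius $\varrho_S$ about $\w_{ab}$. Let $\Theta$ be the set of $\theta\in[-1,1]$ with the following property: for some $\lb\in\Lambda_j$ with $|\lb-\bar\lb|\le2\delta$, the equation over $\w_{ab}$ with forcing $p+\theta\psi$ has a neutral solution whose initial and final values are within $2\delta$ of $u^-$ and $u^+$. Then $\Theta$ has Lebesgue measure at most $3\,\delta^{1/3}$.
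\end{lema}
\begin{proof}
It suffices to show that no two elements of $\Theta$ have a difference $\eta\in(\delta^{2/3},\delta^{1/3}]$. Indeed, $[-1,1]$ is covered by at most $3\delta^{-1/3}$ intervals of length $\delta^{1/3}$, and each of them then meets $\Theta$ in a set of diameter at most $\delta^{2/3}$.

Suppose that two such elements exist, and let $\Delta$ be the difference of their solutions on $I_{ab}=:[t_0,t_1]$. Then $|\Delta(t_0)|\le4\delta$ and $|\Delta(t_1)|\le4\delta$. Linearizing along one of the solutions, we get
\begin{equation}\label{5.duhamel}
 \Delta(t)=\Phi(t,t_0)\,\Delta(t_0)+\int_{t_0}^t\Phi(t,s)\,\big(\eta\,\psi(\w_{ab}{\cdot}s)\,\be+R(s)\big)\,ds ,
\end{equation}
where $|R|\le C(\delta+|\Delta|^2)$ and $C$ does not depend on $p$. As long as $|\Delta|^2\le\eta$, relations \eqref{5.neutral} and \eqref{5.duhamel} give $|\Delta|\le CS\delta^{-1/20}\eta$. The square of this bound is less than $\eta$ for large $S$, so the bound holds on the whole interval.

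The vectors $\Phi(t_1,s)\,\be$ belong to $K$, and their norms are at least $c\,\delta^{1/20}$ by \eqref{3.norm} and \eqref{5.neutral}. In addition, $\psi(\w_{ab}{\cdot}s)=1$ for $|s|\le c\varrho_S$. We apply $\varkappa$ to \eqref{5.duhamel} at $t=t_1$ and divide by $\eta$. This yields
\[
 c\,\varrho_S\,\delta^{1/20}\le CS\,\delta^{-1/20}\big(\delta/\eta+S^2\delta^{-1/10}\eta\big)\le CS^3\,\delta^{1/3-3/20},
\]
which is false for large $S$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{5.main}}]
\emph{Step 1: closed sets which contain the exceptional forcings.} Let $E_{N,j,S}$ be the set of pairs $(p,\by)$ for which there exist
\begin{itemize}
\item[-] a parameter $\lb\in\Lambda_j$,
\item[-] sets $P_1^\pm,\dots,P_m^\pm\subset Q_j$, each with at most $N$ points, and
\item[-] for each $(a,b)$, a neutral solution of \eqref{3.eq} over $\w_{ab}$ whose initial value is within $\delta$ of $P_a^-$ and whose final value is within $\delta$ of $P_b^+$.
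\end{itemize}
By the Arzel\`a--Ascoli theorem, this is a closed condition on $p$, the points $\w_{ab}$ and the times $\tau_{ab}^\pm$. So $E_{N,j,S}$ is a Borel set, and Fatou's lemma shows that
\[
 \mathcal N_{N,j,l}:=\big\{p\in C^r(M)\ \big|\ \bn\{\by\mid(p,\by)\in E_{N,j,S}\}\ge1/2\ \text{ for all $S\ge l$}\big\}
\]
is closed. We define $\mG$ as the complement of the union of these countably many sets.

Suppose that, for some $p$ and $\lb$, there is an ergodic lift with $L=0$. Let $N$, $G$ and $\mathcal S$ be given by Theorem~\ref{4.rigid}. By {\bf h2}, for almost every $\by$ all the points $\w_{ab}$ belong to $G$. Choose any $x_{ab}\in\mathcal S(\w_{ab})$, and put
\[
 P_a^-:=\{x(\tau_{a1}^--S)\mid x\in\mathcal S(\w_{a1})\},\qquad
 P_b^+:=\{x(\tau_{1b}^++S)\mid x\in\mathcal S(\w_{1b})\}.
\]
By {\bf h1} and parts (i) and (iii) of Theorem~\ref{4.rigid}, the distances from the values of $x_{ab}$ at the endpoints of $I_{ab}$ to these sets decay exponentially in $S$. By part (ii) and \eqref{3.norm}, condition \eqref{5.neutral} holds for large $S$. Thus, for almost every $\by$ and every sufficiently large $j$, we have $(p,\by)\in E_{N,j,S}$ for all large $S$. It follows that $p\in\mathcal N_{N,j,l}$ for some $j$ and $l$; that is, $p\notin\mG$.

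\emph{Step 2: a random perturbation.} For each $S$, take a maximal $\varrho_S$-separated subset $\{\zeta_{S,i}\}$ of $M$. Choose smooth functions $\psi_{S,i}\colon M\to[0,1]$ which equal $1$ within distance $2\varrho_S$ of $\zeta_{S,i}$, vanish beyond distance $3\varrho_S$, and satisfy $\|\psi_{S,i}\|_{C^q}\le C_q\,\varrho_S^{-q}$ for all $q\in\N$. Define
\[
 \Psi:=\sum_{S\ge2}\kappa_S\sum_i\theta_{S,i}\,\psi_{S,i}\,,
\]
where the $\theta_{S,i}$ are independent and uniformly distributed on $[-1,1]$. Since $\sum_S\kappa_S\,\varrho_S^{-q}<\infty$ for every $q$, the series converges in $C^\infty(M)$ uniformly in the coefficients. So the law of $\Psi$ has compact support. We will prove that
\begin{equation}\label{5.null}
 \mathbb P(p_0+\sigma\Psi\in\mathcal N_{N,j,l})=0\quad\text{for all $p_0\in C^r(M)$ and $\sigma\in(0,1]$}.
\end{equation}
The case $\sigma=1$ shows that $\mG$ is prevalent. Letting $\sigma\to0$ shows that the closed sets $\mathcal N_{N,j,l}$ have empty interior, so that $\mG$ is residual.

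\emph{Step 3: counting.} Fix $N$, $j$, a large $S$ and an $S$-separated point $\by$. For each $(a,b)$, select a point $\zeta_{S,i}$ within $\varrho_S$ of $\w_{ab}$, and denote its function and its coefficient by $\psi_{ab}$ and $\theta_{ab}$. The function $\psi_{ab}$ equals $1$ on the ball of radius $\varrho_S$ about $\w_{ab}$, and it vanishes on $\w_{a'b'}{\cdot}I_{a'b'}$ if $(a',b')\ne(a,b)$. We condition on all the coefficients other than these $m^2$. The equation over $\w_{ab}$ on $I_{ab}$ then depends only on $\theta_{ab}$ and $\lb$.

If $(p_0+\sigma\Psi,\by)\in E_{N,j,S}$, we replace $\lb$ and the points of the sets $P_a^\pm$ by nearest points of fixed $\delta$-nets of $\Lambda_j$ and $Q_j$. We also record which point of $P_a^-$ and which point of $P_b^+$ are used by each pair $(a,b)$. There are at most $C\delta^{-(k+2mnN)}$ possible records, with $C$ independent of $S$. For each record, Lemma~\ref{5.one} confines each of the independent variables $\sigma\kappa_S\theta_{ab}$ to a fixed set of measure at most $3\delta^{1/3}$. Therefore
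\[
 \mathbb P\big((p_0+\sigma\Psi,\by)\in E_{N,j,S}\big)\le
 C\,\delta^{-(k+2mnN)}\Big(\frac{3\,\delta^{1/3}}{2\,\sigma\kappa_S}\Big)^{m^2}.
\]
By \eqref{5.m}, the right-hand side tends to $0$ as $S\to\infty$. Lemma~\ref{5.separ} and Fubini's theorem now show that the expectation of $\bn\{\by\mid(p_0+\sigma\Psi,\by)\in E_{N,j,S}\}$ tends to $0$. This proves \eqref{5.null}.
\end{proof}

\section{Consequences for critical transitions}\label{6.sec}
Throughout this section Hypothesis~\ref{5.hipo} is in force, and $p$ belongs to the set $\mG$ of Theorem~\ref{5.main}.

\subsection{Absence of critical slowing down}
Assume that $k=1$ and that $f_\lb$ takes values in $K$. Let $J\subset\Lambda$ be a compact interval, and let $Q:=\{x\mid x^-\le x\le x^+\}\subset U$ be an order interval with
\begin{equation}\label{6.upper}
 f(\w,x^+,\lb)+p(\w)\,\be\in-\inte K\quad\text{for all $(\w,\lb)\in\W\times J$}.
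\end{equation}
We call $\lb\in J$ \emph{safe} if $x(t,\w,x^+)\ge x^-$ for all $\w\in\W$ and $t\ge0$. By comparison and continuity, the safe parameters, if there are any, form an interval $[\lb^*,\max J]$. When $\lb^*>\min J$, it is the tipping point. For safe $\lb$, the decreasing limit
\[
 \ma_\lb(\w):=\lim_{t\to\infty}x(t,\w{\cdot}(-t),x^+)
\]
is a random equilibrium, and it is nondecreasing in $\lb$. For a weakly forced fold as in Subsection~\ref{2.fold}, one takes $x^\pm$ on the center manifold, on either side of the origin.

Let $\Phi_{\lb,\w}$ be the propagator of the variational equation along $t\mapsto\ma_\lb(\w{\cdot}t)$.

\begin{teor}\label{6.gap}
There is $\beta>0$ such that:
\begin{itemize}
\item[\rm(i)] $L(\ma_\lb)\le-4\beta$ for all $\lb\in[\lb^*,\max J]$.
\item[\rm(ii)] For each $\ep>0$ there is $C_\ep$ such that, for all $\lb\in[\lb^*,\max J]$,
\[
 \mu\big\{\w\ \big|\ \|\Phi_{\lb,\w}(0,-t)\|\le C_\ep\,e^{-\beta t}\text{ for all $t\ge0$}\big\}\ge1-\ep .
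\]
\end{itemize}
\end{teor}
\begin{proof}
(i) We first check that $L(\ma_\lb)\le0$. By \eqref{6.upper}, there is $c>0$ with $\ma_\lb\le x^+-c\,\one$. If $L(\ma_\lb)>0$, then for a typical $\w$ the function $|v(t)|$ decays exponentially as $t\to-\infty$. For large $C$, the function
\[
 \varphi(t):=\Big(C+C_0\int_{-\infty}^t|v(s)|\,ds\Big)^{-1}
\]
satisfies the conditions of Lemma~\ref{3.lower} on $(-\infty,0]$. Hence $x(t,\w{\cdot}(-t),x^+)\ge\ma_\lb(\w)+\varphi(0)\,v(0)$ for all large $t$. This contradicts the definition of $\ma_\lb$.

Every sequence of safe parameters has a monotone subsequence $(\lb_i)$. Along it, $\ma_{\lb_i}$ converges pointwise to a random equilibrium $\mb$ for the limit parameter, and $L(\ma_{\lb_i})\to L(\mb)$ by Lemma~\ref{3.cont}(i). Theorem~\ref{5.main} gives $L(\mb)\ne0$. Hence $\sup_\lb L(\ma_\lb)<0$.

(ii) Suppose that the assertion fails for some $\ep$. Then there is a monotone sequence $(\lb_i)$ such that $\sup_{t\ge0}e^{\beta t}\|\Phi_{\lb_i,\w}(0,-t)\|>i$ on a set of measure at least $\ep$. Let $\mb$ be the limit of $\ma_{\lb_i}$, so that $L(\mb)\le-4\beta$. Put $g_i(\w):=\tau^{-1}\log\|\Phi_{\lb_i,\w}(0,-\tau)\|$, and define $g$ in the same way from $\mb$. We choose $\tau$ so that the time-$\tau$ map is ergodic for $\mu$ and $\int g\,d\mu\le-3\beta$.

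The Birkhoff sums of $g+2\beta$ under $\w\mapsto\w{\cdot}(-\tau)$ are bounded above at almost every point. Moreover, $g_i\to g$ in $L^1(\mu)$. By the maximal ergodic theorem, all the Birkhoff averages of $|g_i-g|$ are at most $\beta$ outside a set whose measure tends to $0$. By submultiplicativity of the norm, the suprema above are bounded in probability, a contradiction.
\end{proof}

Part (i) says that the recovery rate does not vanish at the tipping point. Part (ii) controls the other classical indicator. The stationary covariance of the linearized equation driven by unit white noise is $\int_0^\infty\Phi_{\lb,\w}(0,-t)\,\Phi_{\lb,\w}(0,-t)^\top dt$. With probability at least $1-\ep$, its norm is at most $C_\ep^2/(2\beta)$, uniformly up to $\lb^*$.

\subsection{Finitely many stable regimes}
We return to arbitrary $k$ and $f$. An ergodic lift $\hm$ is \emph{attracting} if $L(\hm)<0$. Its \emph{basin} is the set of points $(\w,x_0)$ whose forward time averages converge weakly to $\hm$. The next result is a counterpart, under chaotic forcing, of Hirsch's theorem on convergence almost everywhere \cite{hirsch}, from which we borrow the use of ordered segments.

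\begin{teor}\label{6.finite}
Fix any $\lb\in\Lambda$. Let $Q\subset U$ be compact and convex, with nonempty interior, and assume that $\W\times Q$ is positively invariant. Then $\W\times Q$ carries only finitely many attracting lifts, and their basins cover $\W\times Q$ up to a $(\mu\times\mathrm{Leb})$-null set. Every solution which starts in $\W\times Q$ and in one of these basins is exponentially stable.
\end{teor}
\begin{proof}
Let $V(\hm)$ be the part in $\W\times Q$ of the basin of an attracting lift. At its points, Lemma~\ref{3.cont}(ii) and \eqref{3.norm} give $\|\Phi(t,s)\|\le C_\ep\,e^{L(\hm)(t-s)+\ep(t+s)}$ for $t\ge s\ge0$ and every $\ep>0$. Take $3\ep<|L(\hm)|$. Variation of constants then shows that nearby solutions approach the given one exponentially. So the fibres of $V(\hm)$ are open in $Q$. Almost all of them are nonempty, so the disjoint sets $V(\hm)$ have positive $(\mu\times\mathrm{Leb})$-measure. In particular, there are at most countably many attracting lifts.

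We claim the following. Let $\vartheta_i$ be probabilities on $\W\times Q$ whose projections are bounded by $C\mu$. If they converge weakly to an invariant measure $\vartheta$ with $L(\vartheta)\le0$, then $\liminf_i\vartheta_i(V(\hm))>0$ for some attracting lift $\hm$.

Indeed, since $\mu$ is ergodic, $\vartheta$ and almost all its ergodic components are lifts. By Theorem~\ref{5.main}, a positive proportion of these components are attracting. Hence $\vartheta(V(\hm))>0$ for some attracting $\hm$. As the fibres of $V(\hm)$ are open, it contains a product $E\times O$ of positive $\vartheta$-measure, with $E$ measurable and $O$ open in $Q$. Approximating the indicator of $E$ in $L^1(\mu)$ by continuous functions, we get $\liminf_i\vartheta_i(E\times O)\ge\vartheta(E\times O)$. This proves the claim.

If there were infinitely many attracting lifts, the claim would apply to a convergent sequence of distinct ones, by Lemma~\ref{3.cont}(i). This is impossible, because each gives measure zero to the basins of the others.

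Suppose finally that the complement of the basins has positive measure. Let $\vartheta_0$ be the normalized restriction of $\mu\times\mathrm{Leb}$ to it. On each segment of $Q$ parallel to $\one$, the positive function $\varkappa(\Phi(t,0)\one)$ is the derivative of the uniformly bounded function $\varkappa(x(t,\w,\cdot))$. By \eqref{3.norm}, $\int\|\Phi(t,0)\|\,d\vartheta_0\le C$ for all $t\ge0$. Jensen's inequality and Lemma~\ref{3.cont}(ii) show that any limit $\vartheta$ of the time averages of $\vartheta_0$ has $L(\vartheta)\le0$. These averages give measure zero to all the basins, which contradicts the claim.
\end{proof}

\subsection{Bifurcation diagrams of scalar equations}
Let $n=k=1$ and $U=\Lambda=\R$, and consider
\begin{equation}\label{6.scalar}
 x'=f(\w{\cdot}t,x)+p(\w{\cdot}t)+\lb ,
\end{equation}
where $|f|\to\infty$ uniformly as $|x|\to\infty$. For a compact interval $J$, the \emph{bifurcation diagram} $\mathcal D$ is the set of pairs $(\lb,\int\mb\,d\mu)$, where $\lb\in J$ and $\mb$ is a random equilibrium of \eqref{6.scalar}. The next theorem says that its stable and unstable branches never meet. In particular, the familiar S-shaped curve of a bistable model cannot occur.

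\begin{teor}\label{6.diagram}
The exponents of the random equilibria with $\lb\in J$ are bounded away from zero. The diagram $\mathcal D$ is a finite union of pairwise disjoint graphs of continuous functions, defined on compact intervals which may reduce to points. On each graph, either $L<0$ and the function is strictly increasing, or $L>0$ and it is strictly decreasing.
\end{teor}
\begin{proof}
We identify random equilibria which agree almost everywhere. All of them take values in one compact interval. Two solutions can cross in only one direction, determined by their parameters. So, by ergodicity, two distinct random equilibria are strictly ordered almost everywhere, and their distance in $L^1(\mu)$ is the difference of their means. Monotone limits of random equilibria are random equilibria. Hence $\mathcal D$ is compact, and each of its points determines $\mb$, continuously in $L^1(\mu)$. The function $L(\mb)=\int f_x(\cdot,\mb)\,d\mu$ is thus continuous on $\mathcal D$, and it has no zeros by Theorem~\ref{5.main}.

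Let $\mb_1<\mb_2$ correspond to $\lb_1$ and $\lb_2$. Along the orbits,
\[
 \frac{d}{dt}\log(\mb_2-\mb_1)=g+\frac{\lb_2-\lb_1}{\mb_2-\mb_1},\qquad
 g:=\int_0^1f_x(\cdot,\mb_1+s(\mb_2-\mb_1))\,ds .
\]
By the theorems of Birkhoff and Poincar\'e, $\lb_2-\lb_1$ has the sign of $-\int g\,d\mu$.

Take a small closed rectangle centered at a point of $\mathcal D$ with $L<0$. For any two points of $\mathcal D$ in it we have $\int g\,d\mu<0$, and hence $\lb_1<\lb_2$. If $\lb_1<\lb<\lb_2$, the strip between $\mb_1$ and $\mb_2$ is positively invariant, and the pullback limit of $\mb_2$ is a random equilibrium in it. So the part of $\mathcal D$ in the rectangle is the compact graph of a strictly increasing function on an interval. The case $L>0$ follows by reversing time. Thus $\mathcal D$ is compact and locally connected, and its finitely many components have the stated form.
\end{proof}

Assume now that $f_{xx}<0$ and that $\limsup_{|x|\to\infty}f/x^2<0$ uniformly. We apply \cite[Theorem 3.5]{lno} along the dense orbits of $\W$, which have full measure. It gives a value $\lb^*$ such that bounded solutions exist exactly when $\lb\ge\lb^*$. This value is the same for all dense orbits, and for $\lb\ge\lb^*$ there are bounded solutions over every $\w\in\W$, because they pass to limits. Let $\ma_\lb$ and $\mr_\lb$ be the random equilibria given by the upper and lower bounded solutions. By the same theorem, on the dense orbits they move apart monotonically as $\lb$ increases, they form a hyperbolic attractor-repeller pair for $\lb>\lb^*$, and the infimum of their difference is zero for $\lb=\lb^*$.

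\begin{coro}\label{6.concave}
The saddle-node bifurcation at $\lb^*$ is nonsmooth:
\[
 L(\ma_{\lb^*})<0<L(\mr_{\lb^*})\qquad\text{and}\qquad \mr_{\lb^*}<\ma_{\lb^*}\quad\text{$\mu$-almost everywhere}.
\]
\end{coro}
\begin{proof}
As $\lb\downarrow\lb^*$, the functions $\ma_\lb$ decrease to a random equilibrium which is not below $\ma_{\lb^*}$, and hence equals it. In the same way, $\mr_\lb\uparrow\mr_{\lb^*}$. Therefore $L(\ma_{\lb^*})\le0\le L(\mr_{\lb^*})$, and both inequalities are strict by Theorem~\ref{5.main}. The two random equilibria are then distinct, so they are strictly ordered almost everywhere.
\end{proof}

\begin{notas}
1.~The forcing cannot be arbitrary. If $\mu$ is carried by a periodic orbit, then every concave equation has a double periodic solution at $\lb^*$, and its exponent is zero for every $p$. We do not know whether positive entropy alone can replace Hypothesis~\ref{5.hipo}.

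2.~The exceptional set can be nonempty: for $f=-x^2$ it contains $p=0$. For the same reason, the constant $\beta$ of Theorem~\ref{6.gap} is not uniform in $p$. Under weak forcing the recovery rate may become small before tipping occurs, but generically it stops short of zero.
\end{notas}

\appendix
\section{Proof of the invariance principle}\label{appendix}
We prove Theorem~\ref{4.inv}. The comparison of partitions in Step 2 follows \cite[Lemma 3.1.2]{ly1}. The idea of deducing invariance from an equality of entropies is that of Ledrappier \cite{ledr} and of Tahzibi and Yang \cite{taya}. We use the standard properties of conditional entropy \cite{rokh}.

All partitions and entropies now refer to $(X,\hm)$. We keep the name $\xi_j$ for $\pi^{-1}\xi_j$, so that $\bigvee_j\xi_j$ is the partition $\mathcal F$ into fibres. For a partition $\zeta$ we write $\zeta_j:=T^{-j}\zeta$ and, if $\zeta_1$ refines $\zeta$, $h(\zeta):=H(\zeta_1\mid\zeta)$. Let $\hat\xi$ be a partition with the properties \eqref{4.LY} for $\hm$ and $\hW^*$. Then $h(\xi)=h_\mu$ and $h(\hat\xi)=h_{\hm}$, where $h_\mu$ and $h_{\hm}$ are the finite entropies of $T$.

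After discarding an invariant null set, we may assume that $\xi$ consists of the level sets of a Borel map, that $\xi_1=\xi\vee\{D_i\}$ for a countable Borel partition $\{D_i\}$, and that each atom of $\hat\xi$ lies in a leaf $\hW^*$. A \emph{$j$-class} is the intersection of a leaf $\hW^*$ with an atom of $\xi_j$. Let $\eta$ be the measurable partition associated with the $\sigma$-algebra of those measurable sets which are unions of $0$-classes. Then $\eta$ refines $\xi$, the map $g$ is $\eta$-measurable, and $\eta_j$ is associated in the same way with the $j$-classes.

\smallskip
\emph{Step 1: $\eta_1=\eta\vee\xi_1$.} It is clear that $\eta_1$ refines $\eta\vee\xi_1$. Conversely, let $E$ be a measurable union of $1$-classes, and let $E'\subseteq E$ be a Borel set of the same measure. The union $E_i$ of the $0$-classes which meet $E'\cap D_i$ is analytic, and hence measurable. Since
\[
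 E'\subseteq\bigcup_i(E_i\cap D_i)\subseteq E,
\]
the set $E$ is measurable with respect to $\eta\vee\xi_1$, modulo null sets. By induction, $\eta_j=\eta\vee\xi_j$ for all $j\ge0$.

\smallskip
\emph{Step 2: $h(\eta)\ge h_\mu$.} For $j\in\Z$, put $\zeta^j:=\hat\xi\vee\eta_j$. Each of the partitions $\zeta^j$, $\zeta^{j+1}$, $T^{-1}\zeta^j$, $T^{-1}\zeta^{j+1}$ refines the preceding one. By the chain rule and invariance,
\[
 h(\zeta^j)=H(\zeta^{j+1}\mid\zeta^j)+H(T^{-1}\zeta^j\mid\zeta^{j+1})=h(\zeta^{j+1}).
\]
Let $h_0$ be this common value.

Each atom of $\hat\xi\vee\xi_j$ lies in a $j$-class, so that $\zeta^j=\hat\xi\vee\xi_j$. Hence $h_0\ge H(\hat\xi_1\mid\hat\xi\vee\xi_j)$. As $j\to-\infty$, the sets $\hat\xi(\hw)\cap\xi_j(\hw)$ increase to $\hat\xi(\hw)$, by \eqref{4.LY} and the inclusion $\pi\hW^*(\hw)\subseteq W^*(\w)$. So the conditional information of $\hat\xi_1$ given $\hat\xi\vee\xi_j$ converges almost everywhere to its conditional information given $\hat\xi$. Fatou's lemma yields $h_0\ge h_{\hm}$.

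On the other hand,
\[
 h_0=H(\eta_{j+1}\mid\hat\xi\vee\eta_j)+H(\hat\xi_1\mid\hat\xi\vee\eta_{j+1})
 \le h(\eta)+H(\hat\xi_1\mid\hat\xi\vee\xi_{j+1}).
\]
As $j\to\infty$, the last term tends to $H(\hat\xi_1\mid\hat\xi\vee\mathcal F)$. If $\mathcal P$ is a finite partition coarser than $\hat\xi_1$, then $\hat\xi$ refines $T^i\mathcal P$ for all $i\ge1$. The Abramov--Rokhlin formula gives
\[
 H(\mathcal P\mid\hat\xi\vee\mathcal F)\le H\Big(\mathcal P\Bigm|\bigvee_{i\ge1}T^i\mathcal P\vee\mathcal F\Big)\le h_{\hm}-h_\mu .
\]
Taking the supremum over $\mathcal P$, we conclude that $h_{\hm}\le h_0\le h(\eta)+h_{\hm}-h_\mu$.

\smallskip
\emph{Step 3: independence.} By the two previous steps, for all $j\ge1$,
\[
 H(\xi_j\mid\eta)=H(\eta_j\mid\eta)=j\,h(\eta)\ge j\,h_\mu=H(\xi_j\mid\xi).
\]
The reverse inequality holds because $\eta$ refines $\xi$. Equality of these finite entropies means that $\xi_j$ and $\eta$ are conditionally independent given $\xi$. Letting $j\to\infty$, we see that the same is true of $\mathcal F$ and $\eta$. Hence the conditional law of $g$ given $\mathcal F$, which is $g_*\hm_\w$, coincides with its conditional law given $\xi$, which is $g_*\hm^0_\w$.\qed

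\end{document}
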